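\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Spectral data for instantons \\ without a suitable polarisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal{O}} \newcommand{\pp}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathbb{L}} \newcommand{\cpx}{\mathbb{C}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem} \newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark} \newtheorem*{rem}{{\bf Remark}}
\newtheorem*{dfn}{{\bf Definition}}

\begin{document}

\maketitle

\begin{abstract}
The relative Fourier-Mukai transform is known to match $SU(r)$ instantons on
an elliptic surface with stable sheaves on spectral curves, provided the
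fibres are small enough in terms of the rank and the charge. For a surface
with a section $\sigma$ and irreducible fibres $f$, we show that the
correspondence holds for every ample class $\sigma+tf$ on a dense open subset
of the stable sheaves on each spectral curve, reduced or not. We also
determine exactly which curves occur, on every such surface. For K3 surfaces
and products of elliptic curves this gives, for each of these polarisations,
a surjective Lagrangian fibration of a dense open part of the moduli space.
\end{abstract}

\section{Introduction} \label{intro}

Irreducible $SU(r)$ instantons on a K\"ahler surface are the same as
$\mu$-stable bundles with trivial determinant. On an elliptic surface, the
relative Fourier-Mukai transform replaces a bundle which is semistable on the
generic fibre by a sheaf on a curve, the spectral curve. Jardim and Maciocia
\cite{JM} proved that, for a {\em suitable} polarisation, a sheaf is
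$\mu$-stable and locally free exactly when its transform is stable in the
sense of Simpson. They deduced that, on elliptic K3 surfaces and on products
of elliptic curves, the spectral curve defines a surjective Lagrangian
fibration of the moduli space. They also showed by an example that
suitability cannot simply be dropped, and they remarked that surjectivity
might fail on other elliptic surfaces.

Closely related stability theorems are due to Hern\'andez Ruip\'erez and
Mu\~noz Porras \cite{HM} and to Yoshioka \cite{Y1}. Friedman, Morgan and
Witten \cite[Thm.~7.4]{FMW} gave an effective bound on the polarisation for
irreducible spectral curves, and rank two is studied in \cite{F}. In these
results the polarisation must approach the fibre class as the charge grows.
For other polarisations, the transform of a stable bundle has been described
by Bridgeland stability and its limits \cite{LLM,LM,Y2}. On K3 and abelian
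surfaces, wall-crossing compares the moduli spaces birationally
\cite{Y1,BM}. Neither method says whether a given spectral curve carries an
instanton for a given metric.

In this paper we answer that question for all polarisations $\sigma+tf$ on all
elliptic surfaces with a section and irreducible fibres. Up to scale these
are all the polarisations when the Picard number is two, as it is for a very
general elliptic K3 surface or a product of non-isogenous curves. After
recalling the transform in Section \ref{spec}, we show in Section
\ref{preserve} that {\em the equivalence of \cite{JM} holds for a spectral
sheaf $L$ as soon as $t>h^0(L)$}, and that this bound is sharp. We then show
that {\em on every curve, however singular, reducible or non-reduced, the
stable sheaves with $h^0(L)=0$ are dense}. So every component of every fibre
of the spectral map survives for all these polarisations at once (Theorem
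\ref{summary}).

In Section \ref{fibre} we compute the image of the spectral map (Theorem
\ref{image}). In particular, {\em if $\sigma^2=-e$ and the charge is at least
$e(r-1)+2$, then every spectral curve comes from an irreducible instanton}.
For smaller charge the answer depends only on the multiplicity of $\sigma$ in
the curve and on whether the curve contains a fibre with multiplicity one.
The Lagrangian fibration is obtained in Section \ref{hyper}.

For polarisations outside the span of $\sigma$ and $f$ our results are
partial. Propositions \ref{other} and \ref{mild} treat a general spectral
curve on any of our surfaces, every integral curve on a rational elliptic
surface, and every smooth or mildly singular curve on a K3 or abelian surface.
They also treat every integral curve beyond a bound which is independent of
the rank and the charge. We do not settle the remaining curves for those
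polarisations, and we do not consider reducible fibres.

\paragraph{Notation.}
We work over $\cpx$. Throughout, $\pi:X\to B$ is a smooth projective elliptic
surface with irreducible fibres, over a curve of genus $g$, with a section
$\sigma$ and fibre class $f$. We put $\LL=(R^1\pi_*\oo_X)^{-1}$ and
$e=\deg\LL=-\sigma^2\geq0$. A polarisation is a real ample class; any K\"ahler
class defines the same slopes as such a class. The class $\ell_t=\sigma+tf$
is ample precisely when $t>e$.

We fix $r,k\geq2$ and write $\cM_\ell$ for the moduli space of
$\mu_\ell$-stable bundles of rank $r$ with trivial determinant and $c_2=k$.
The space of spectral curves $\cB$ is the union of the linear systems
$|r\sigma+\pi^*N|$ for $N\in\Pic^k(B)$. The support of a pure one-dimensional
sheaf is always counted with multiplicities. Such a sheaf with $\chi=0$ is
stable if its proper non-zero subsheaves have $\chi<0$, and semistable if they
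have $\chi\leq0$. These conditions involve no polarisation.


\section{Spectral Sheaves} \label{spec}

We use the following standard facts, for which see \cite{Br} and
\cite[Chapter 6]{BBH}. The compactified relative Jacobian is identified with
$X$. The Poincar\'e sheaf defines an autoequivalence $\Phi$ of $D(X)$, and its
dual defines a transform $\hat\Phi$ with $\hat\Phi\Phi=[-1]$. The sheaves
$\pp_x=\Phi(\oo_x)$ are stable sheaves on fibres, with $\chi=0$. A sheaf $L$
is $\hat\Phi$-WIT$_0$ if and only if $\Hom(L,\pp_x)=0$ for all $x$. After
twisting the kernels by line bundles from $B$, we have
\begin{equation} \label{res}
R\pi_*\Phi(E)[1]\cong (E\otimes^{L}\oo_\sigma)\otimes\eta ,
\end{equation}
where $\eta$ is a fixed line bundle of degree $g-1$ on $B\cong\sigma$.

\begin{dfn}
A torsion-free sheaf $E$ is {\em generically semistable} if its restriction
to the generic fibre is semistable of degree zero. It is then $\Phi$-WIT$_1$,
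and $L=\Phi^1(E)$ is pure of dimension one. We call $L$ the {\em spectral
sheaf} of $E$, and its support the {\em spectral curve}.
\end{dfn}

By (\ref{res}) we have $\chi(L)=c_1(E)\cdot\sigma$. The spectral curve is
additive in exact sequences of such sheaves. For a line bundle $N$ on $B$ and
a finite subscheme $Z$, the spectral curve of $I_Z\otimes\pi^*N$ is
$\sigma+\pi^*\pi_*[Z]$. If $\cM^\circ_\ell\subset\cM_\ell$ is the open set of
generically semistable bundles, the spectral curve gives a morphism
$$\Pi:\cM^\circ_\ell\longrightarrow\cB .$$
Conversely, if $L$ has support in $\cB$ and $\chi(L)=0$, then $c_2(E)=k$ and
$\det E\in\pi^*\Pic^0(B)$. A twist by $\pi^*\Pic^0(B)$ makes the determinant
trivial without affecting the support or stability.

We need the theorem of \cite{JM,HM,Y1} in the following form.

\begin{prop} \label{jm}
The transform gives a bijection between
\begin{enumerate}
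\item stable sheaves $L$ with $\chi(L)=0$ whose support dominates $B$, and
\item generically semistable bundles $E$ with $c_1(E)\cdot\sigma=0$, such that
$c_1(F)\cdot\sigma<0$ for every saturated subsheaf $0\neq F\neq E$ with
$c_1(F)\cdot f=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L$ be as in (1). By stability and Serre duality, $\Hom(L,\pp_x)$ and
$\Ext^2(L,\pp_x)$ vanish for all $x$. So $E=\hat\Phi(L)$ is a bundle. It is
generically semistable, since $L$ has finite length on the generic fibre. For
$F$ as in (2), both $F$ and $E/F$ are generically semistable. Hence
$\Phi^1(F)$ is a proper subsheaf of $L$, and $c_1(F)\cdot\sigma<0$.

Let $E$ be as in (2), and suppose that $L$ has a proper stable subsheaf $L'$
with $\chi(L')\geq0$. As $\Hom(\pp_x,L)=\Ext^1(\oo_x,E)=0$, the sheaf $L'$ is
not one of the $\pp_x$, and so has no non-zero map to them. Thus
$F=\hat\Phi(L')$ is a subsheaf of $E$ with $c_1(F)\cdot f=0$ and
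$c_1(F)\cdot\sigma\geq0$. Saturating $F$ adds only fibres to $c_1(F)$, so (2)
forces $E/F$ to have finite length. But $E/F=\hat\Phi(L/L')$ is
$\Phi$-WIT$_1$. Hence it vanishes and $L'=L$, a contradiction.
\end{proof}

We write $\cM_\infty$ for the moduli space of such bundles with rank $r$,
trivial determinant and $c_2=k$. It equals $\cM_{\ell_t}$ when $\ell_t$ is
suitable, that is, when $t$ is large in terms of $r$ and $k$.


\section{Stability for Arbitrary Fibre Size} \label{preserve}

\subsection{A Brill-Noether bound}

For a spectral sheaf $L$, let $h(L)$ be the minimum of
$h^0(L\otimes\pi^*N)$ over $N\in\Pic^0(B)$. We bound the degrees of subsheaves
by sections of $L$, as is done for direct images of line bundles in
\cite{BNR}.

\begin{prop} \label{bound}
Let $E$ be torsion-free and generically semistable with $c_1(E)\equiv0$, and
let $L$ be its spectral sheaf. If $t>e$ and $t>h(L)$, then $E$ is
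$\mu$-stable (respectively, $\mu$-semistable) for $\ell_t$ if and only if it
is so for all $\ell_{t'}$ with $t'\gg0$.
\end{prop}

\begin{proof}
Let $F\subset E$ be saturated. Since $E/F$ is torsion-free, $F|_\sigma$
injects into $E|_\sigma$. So for $N\in\Pic^0(B)$, (\ref{res}) gives
\begin{equation} \label{deg}
c_1(F)\cdot\sigma=\chi(F|_\sigma\otimes\eta\otimes N)
\leq h^0(E|_\sigma\otimes\eta\otimes N)=h^0(L\otimes\pi^*N).
\end{equation}
We also have $c_1(F)\cdot f\leq0$. If $c_1(F)\cdot f\leq-1$, then
$c_1(F)\cdot\ell_t\leq h(L)-t<0$. If $c_1(F)\cdot f=0$, then
$c_1(F)\cdot\ell_t$ does not depend on $t$.
\end{proof}

\begin{rem}
The bound is attained by the extensions used in \cite{JM} to show that some
hypothesis is needed. Let $g=0$, let $t>e$ be an integer, and put
$F=\oo(-\sigma+(t-e)f)$. Non-split extensions $0\to F\to E\to F^{-1}\to0$
exist and are generically semistable. A line subsheaf of fibre degree zero is
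a proper subsheaf of $F^{-1}$, and $c_1(F)\cdot\ell_t=0$. So $L$ is stable,
while $E$ is not $\ell_t$-stable. Here $E|_\sigma=\oo(t)\oplus\oo(-t)$, so
$h(L)=t$.
\end{rem}

\subsection{Moving off the theta divisor}

The next lemma is classical for line bundles on smooth curves, and is due to
Beauville \cite{Be} for line bundles on nodal curves; see also \cite{Al}. We
need it for arbitrary sheaves on arbitrary curves. Twisting by line bundles
is then too weak, and we reglue by all local automorphisms instead.

\begin{lem} \label{theta}
Let $L$ be a semistable one-dimensional sheaf with $\chi(L)=0$ on a smooth
projective surface. Then $L$ has arbitrarily small deformations which are
analytically locally isomorphic to $L$ and have no cohomology.
\end{lem}

\begin{proof}
Call a saturated subsheaf of $L$ {\em invariant} if it is preserved by the
sheaf $\End(L)$. A saturated subsheaf is determined by its stalks at the
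generic points of the support. At such a point, $L$ is a finite sum of cyclic
torsion modules over a discrete valuation ring, and an invariant submodule is
a sum of submodules of the summands. So there are finitely many invariant
subsheaves $L'$. Let $\nu(L)$ be the sum of the numbers $h^0(L')$.

Cover the support by two affine open sets. A class in $H^1(\End(L))$ is
represented by an endomorphism $\varphi$ on their intersection. Regluing by
$\exp(s\varphi)$ gives a holomorphic family $L_s$ of sheaves locally
isomorphic to $L$. Each invariant $L'$ gives a subfamily $L'_s$. Since
invariance is a local condition, these are all the invariant subsheaves of
$L_s$. Semistability is open, so by induction on $\nu$ it suffices to show
that, if $H^0(L)\neq0$, some $\varphi$ gives $\nu(L_s)<\nu(L)$ for small
$s\neq0$.

Suppose not. By semicontinuity each $h^0(L'_s)$ is constant near $s=0$, so
the sections of $L'$ extend to first order. This means that
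\begin{equation} \label{cup}
\varphi\cup u=0\ \text{ in }H^1(L')\qquad
\text{for all }\varphi\in H^1(\End(L)),\ u\in H^0(L').
\end{equation}
Take a basis $u_1,\dots,u_n$ of $H^0(L)$, and let $L'$ be the saturation of
the image of
$$\End(L)^{\oplus n}\longrightarrow L,\qquad
(\varphi_i)\mapsto\textstyle\sum\varphi_i(u_i).$$
Then $L'$ is invariant and $H^0(L')=H^0(L)$. The map to $L'$ has cokernel of
finite length, and $H^2$ vanishes on a curve, so the map is surjective on
$H^1$. By (\ref{cup}) it is also zero on $H^1$. Hence $H^1(L')=0$ and
$\chi(L')=n>0$, which contradicts semistability.
\end{proof}

Together these results give our first theorem.

\begin{thm} \label{summary}
Let $\ell_t=\sigma+tf$ be any ample class of this form.
\begin{enumerate}
\item Let $E$ be torsion-free and generically semistable, with
$c_1(E)\equiv0$ and $h(L)<t$. Then $E$ is $\ell_t$-stable and locally free if
and only if $L$ is stable. If $h(L)\leq e$, this holds for every $t>e$.
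\item $\cM^\circ_{\ell_t}$ is an open subset of $\cM_\infty$, and it contains
the open set $\{h(L)=0\}$.
\item The set $\{h(L)=0\}$ is dense in every irreducible component of every
fibre of $\Pi:\cM_\infty\to\cB$.
\end{enumerate}
In particular, the image of $\Pi:\cM^\circ_{\ell_t}\to\cB$, the components of
its fibres and their birational types are independent of $t>e$.
\end{thm}

\begin{proof}
Parts (1) and (2) follow from Propositions \ref{jm} and \ref{bound} and the
openness of stability. For (3), apply Lemma \ref{theta} to the spectral sheaf
of any point of the fibre. The nearby sheaves so obtained are stable, have the
same support and have $h=0$. A small twist from $\Pic^0(B)$ restores the
trivial determinant and does not change $h$.
\end{proof}

\subsection{Other polarisations}

If the spectral curve $C$ is integral, then $E$ has no proper subbundle of
degree zero on the generic fibre. So
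\begin{equation} \label{neg}
c_1(F)\cdot f<0\qquad\text{for all saturated }0\neq F\neq E .
\end{equation}

\begin{prop} \label{other}
Let $\ell$ be a polarisation and let $C\in\cB$ be integral. A general line
bundle on $C$ with $\chi=0$ is the spectral sheaf of an $\ell$-stable bundle
in each of the following cases.
\begin{enumerate}
\item $\ell$ is a positive combination of $f$ and some sections of $\pi$.
This holds for every $\ell$ if $X$ is rational. On any $X$ it holds whenever
$\ell^2>c_X(\ell\cdot f)^2$, where $c_X$ depends only on $X$.
\item $C$ is general in $|r\sigma+\pi^*\Delta|$, where $\Delta$ is a reduced
effective divisor of degree $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For any section $\tau$, (\ref{res}) holds with $\tau$ in place of $\sigma$
once $\Phi(E)$ is twisted by a line bundle $Q_\tau$, obtained by restricting
the dual Poincar\'e sheaf to $\tau$. As $\chi(L\otimes Q_\tau)=0$, Lemma
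\ref{theta} gives $h^0(L\otimes Q_\tau)=0$ for general $L$. Then
$c_1(F)\cdot\tau\leq0$ as in (\ref{deg}), and (\ref{neg}) gives stability.

If $X$ is rational, its cone of curves is generated by $f$ and the sections,
and it contains $\ell-\epsilon f$ for small $\epsilon>0$. In general the
sections project onto a full lattice in $\langle\sigma,f\rangle^\perp$. So if
$\ell\cdot f=1$ we can write $\ell=\sum\lambda_i\tau_i+sf$, with $\lambda_i>0$,
$\sum\lambda_i=1$, and the projections of the $\tau_i$ at bounded distance
from one another. Then all $\tau_i\cdot\tau_j$ are at most a constant $c_X$,
and $\ell^2\leq c_X+2s$.

(2) Since $C$ is integral, $k-er=C\cdot\sigma\geq0$. List the components of
$C_0=r\sigma+\pi^*\Delta$ with multiplicity as $\Gamma_1,\Gamma_2,\dots$,
starting with $\sigma$ and putting exactly $e$ fibres between consecutive
copies of $\sigma$. Let $D_i=\sum_{j<i}\Gamma_j$. A line bundle $L_0$ on $C_0$
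is filtered with quotients $L_0(-D_i)|_{\Gamma_i}$, and $D_i\cdot\sigma=0$
whenever $\Gamma_i=\sigma$. So we can choose the degrees of $L_0$ on the
components to make all these quotients have $\chi=0$. Away from a finite set,
$\hat\Phi(L_0)$ is then an iterated extension of numerically trivial line
bundles.

Write $\ell-\epsilon f$ as a positive combination of smooth ample curves $H_j$
which avoid this finite set. The restriction of $\hat\Phi(L_0)$ to each $H_j$
is semistable. Line bundles on curves are unobstructed, so $L_0$ deforms with
$C_0$, and each $E|_{H_j}$ is semistable for general $(C,L)$. Hence
$c_1(F)\cdot H_j\leq0$, and (\ref{neg}) applies again.
\end{proof}


\section{The Image of the Fibration} \label{fibre}

By Theorem \ref{summary}, a divisor $C\in\cB$ lies in
$\Pi(\cM^\circ_{\ell_t})$ exactly when it is the support of a stable sheaf
with $\chi=0$. We then say that $C$ is {\em realised}. Let $a$ be the
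multiplicity of $\sigma$ in $C$, and for $n\geq1$ put
$$ j=\sigma\cdot(C-a\sigma)=k-e(r-a),\qquad
\gamma(n)=\begin{cases} n&\text{if }g=0,\\ 1&\text{if }g\geq1.\end{cases}$$
If all non-zero subsheaves of a rank $n$ bundle on $B$ have $\chi<0$, then the
bundle has $\chi\leq-\gamma(n)$. The converse holds for a general bundle,
which is balanced if $g=0$ and semistable if $g\geq1$. The dual statements
hold for quotients.

\subsection{The obstruction}

\begin{lem} \label{obs}
Let $L$ be stable with $\chi(L)=0$ and support $C\in\cB$, where $a\geq1$. Let
$b$ be the rank of $L|_\sigma$, so that $1\leq b\leq a$. Then
$$ j\geq2\gamma(b)+e(a-b).$$
If $b=a=r$, then no fibre has multiplicity one in $C$.
\end{lem}

\begin{proof}
The kernel $N$ of $L\to L(\sigma)$ is a bundle of rank $b$ on $\sigma$, and
$$0\to N(-\sigma)\to L(-\sigma)\to L\to L|_\sigma\to0$$
is exact. We have $\chi(L)-\chi(L(-\sigma))=j-ea$ and
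$\chi(N(-\sigma))=\chi(N)+eb$. Hence $j=\chi(L|_\sigma)-\chi(N)+e(a-b)$. Since
$C\neq a\sigma$, stability applies to all non-zero subsheaves of $N$ and
quotients of $L|_\sigma$. It gives $\chi(N)\leq-\gamma(b)$ and
$\chi(L|_\sigma)\geq\gamma(b)$.

Now let $b=a=r$, and suppose that a fibre has multiplicity one. Let
$P^-\subset P^+$ be the maximal subsheaf and the maximal pure quotient of $L$
on that fibre. Stability gives $\chi(P^+)-\chi(P^-)\geq2$. But the equation of
$\sigma$ kills $L$ at the generic point of $\sigma$. So
$P^+(-\sigma)\subset P^-$, and the difference is at most $\sigma\cdot f=1$.
\end{proof}

\subsection{Sheaves on spectral curves}

Let $\Gamma$ be a component of a curve $C$. A transversal through a general
point of $\Gamma$ cuts out an effective Cartier divisor $Z_\Gamma$ on $C$,
supported at that point. It has degree one on $\Gamma$ and degree zero on the
other components.

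\begin{lem} \label{big}
If $k\geq e(r-1)+2$ or $a=0$, then $C$ is realised, by a sheaf which is
invertible on $C$ outside finitely many general points.
\end{lem}

\begin{proof}
Call a component $\Gamma$ {\em odd} if $(K_X+C)\cdot\Gamma$ is odd. For
$0\leq D\leq C$, let $o(D)$ be the number of odd components of $D$, counted
with multiplicity. We claim that
\begin{equation} \label{conn}
D\cdot(C-D)>\min\{o(D),o(C-D)\}\qquad\text{for }0<D<C .
\end{equation}
Write $D\equiv s\sigma+mf+\xi$ with $\xi\perp\sigma,f$, so that $\xi^2\leq0$.
By symmetry we may assume that $s\leq r/2$. We have
$$ D\cdot(C-D)=s\big(k-e(r-s)\big)+(r-2s)m-\xi^2 .$$
The divisor $D$ has at most $s$ horizontal components. It contains at most
$m=D\cdot(\sigma+ef)$ fibres, because $\sigma+ef$ is nef. Fibres are odd only
if $r$ is odd, and then $r-2s\geq1$.

Suppose that $k\geq e(r-1)+2$. If $s\geq1$, then
$D\cdot(C-D)\geq2s+(r-2s)m>o(D)$. If $s=0$, then $D\cdot(C-D)=rm>m\geq o(D)$.

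Otherwise $a=0$ and $er\leq k\leq e(r-1)+1$, so that $e=1$ and $k=r$. Then $C$
is disjoint from $\sigma$. So $m=s$, $o(D)\leq s$ and
$D\cdot(C-D)=s(r-s)-\xi^2$. This exceeds $s$ if $r>2$. If $r=2$, then $D$ is a
section, $D^2=-1$ and $\xi^2=-2$. This proves (\ref{conn}).

Let $A$ be a line bundle on $C$ of degree $\lceil(K_X+C)\cdot\Gamma/2\rceil$
on each $\Gamma$. Its saturated subsheaves are the $A_D=A(D-C)|_D$, and
$$ 2\chi(A_D)=o(D)-D\cdot(C-D).$$
In particular $o(C)=2n$, where $n=\chi(A)$. Let $Z$ be the sum of the
$Z_\Gamma$ over the odd components; it has length $2n$. Choose a quotient $T$
of $A|_Z$ of length $n$, and let $L=\ker(A\to T)$. The submodule $A_D|_Z$ of
$A|_Z$ has length $o(D)$, so its image in $T$ has length at least
$\max\{0,o(D)-n\}$. Hence $\chi(L)=0$, and for $0<D<C$
$$2\chi(L\cap A_D)\leq\min\{o(D),o(C-D)\}-D\cdot(C-D)<0 .$$
So $L$ is stable.
\end{proof}

\begin{lem} \label{glue}
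If $0<a<r$ and $j\geq2\gamma(a)$, then $C$ is realised.
\end{lem}

\begin{proof}
Let $C'=C-a\sigma$ and $\alpha=\gamma(a)$. On the generic fibre $C'$ is
linearly equivalent to $(r-a)\sigma$ and does not contain $\sigma$, so
$r-a\geq2$. Since $k\geq e(r-a)+2$, Lemma \ref{big} gives a stable sheaf $A_0$
on $C'$ with $\chi=0$, invertible near $\sigma$. Let
$Z=\sum(\sigma\cdot\Gamma)Z_\Gamma$, a divisor of length $j$ on $C'$ supported
at general points. Choose $A_0\subset A\subset A_0(Z)$ with $\chi(A)=\alpha$.
If $A'\subset A$ is saturated with support $0<D<C'$, then $A'/(A'\cap A_0)$
has length at most $\alpha$ and at most $\sigma\cdot D$. Therefore
\begin{equation} \label{sub}
\chi(A')<\min\{\alpha,\sigma\cdot D\}.
\end{equation}

The sheaf $T=A|_\sigma$ is the structure sheaf of a divisor of degree $j$ on
$\sigma$, so it has finitely many submodules $T'$. Take a bundle $V$ on
$\sigma$ of rank $a$ with $\chi(V)=j-\alpha$, and a surjection $V\to T$. Let
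$V(T')$ be the preimage of $T'$. These data form an irreducible stack. For a
fixed $T'$, every bundle of the right rank and degree occurs as $V(T')$, as we
see by rescaling one vector of a local frame. So for a general choice:
\begin{itemize}
\item $h^0(V(T'))=\max\{0,\chi(V(T'))\}$ for all $T'$;
\item all non-zero subsheaves of $V(0)$ have $\chi<0$, as
$\chi(V(0))=-\gamma(a)$;
\item all non-zero quotients of $V$ have $\chi>0$, as $\chi(V)\geq\gamma(a)$.
\end{itemize}

Let $L=\ker(A\oplus V\to T)$. It has support $C$ and $\chi(L)=0$. A proper
non-zero saturated subsheaf has the form $L'=L\cap(A'\oplus V')$, with $A'$
and $V'$ saturated. If $A'=0$, then $L'\subset V(0)$. If $A'=A$, then
$L/L'=V/V'$. In both cases $\chi(L')<0$. Otherwise $T'=A'|_\sigma\subset T$
has length $d=\sigma\cdot D$, and
$$0\to A'(-\sigma)\to L'\to V'\cap V(T')\to0$$
is exact. So $\chi(L')\leq\chi(A')-d+\max\{0,d-\alpha\}$, which is negative by
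(\ref{sub}).
\end{proof}

\subsection{Unipotent bundles}

There remain the curves $C=r\sigma+\pi^*\Delta$, where $\Delta=\sum m_ib_i$ is
effective of degree $k$. Here we construct the bundle directly and apply
Proposition \ref{jm}.

Let $V$ be a bundle of rank $r$ and degree zero on $B$. Let $n$ be a rational
endomorphism of $\pi^*V$ of rank one, with $n^2=0$. To {\em modify} $\pi^*V$
by $n$ along a curve is to replace its stalk at the generic point of that
curve by the image under $1+n$, keeping the other stalks in codimension one.
The resulting reflexive sheaf is a bundle with the same determinant. Let $x$
and $y$ be Weierstrass coordinates, with values in $\LL^2$ and $\LL^3$. Then
$z=x/y$ is an equation for $\sigma$ near $\sigma$, with values in $\LL^{-1}$.
We write $\lambda$ for a local parameter at $b_i$.

\begin{lem} \label{nilp}
If $a=r$ and $k\geq e+2\gamma(r-1)$, then $C$ is realised.
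\end{lem}

\begin{proof}
Put $\beta=\gamma(r-1)$. Choose a line bundle $N$ of degree $\beta$ on $B$,
and an effective divisor $Q$ of degree $k-e-2\beta$ disjoint from $\Delta$.
Then $M=N\otimes\LL(Q-\Delta)$ has degree $-\beta$. Let $V_1$ be
$\oo^{\oplus(r-2)}$ if $g=0$, and a sum of $r-2$ distinct line bundles of
degree zero if $g\geq1$.

There is an extension $W$ of $V_1$ by $M$ which splits over no non-zero
subsheaf of degree zero. For $g=0$ this is because $h^1(M)=r-2$, and for
$g\geq1$ it suffices to be non-split on each summand. All non-zero subsheaves
of $W$ then have negative degree. Dually, there is an extension of $N$ by
$V_1$ all of whose non-zero quotients have positive degree. Lift it to
$\Ext^1(N,W)$. We obtain $M\subset W\subset V$ with $V/W=N$, where $V/M$ is
the second extension.

Let $\varphi$ be the composite
$$V\to N\to N(Q)=M\otimes\LL^{-1}(\Delta)\to V\otimes\LL^{-1}(\Delta),$$
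and let $E$ be the modification of $\pi^*V$ by $\varphi/z$ along $\sigma$.
There is an exact sequence
$$0\to\pi^*W\to E\to I_Z\otimes\pi^*N\to0 .$$
A function lies in $I_Z$ exactly when its restriction to $\sigma$ cancels the
poles of $\varphi$. So $I_Z=(z,\lambda^{m_i})$ over $b_i$, and the spectral
curve of $E$ is $C$. On the generic fibre the extension class is
$\varphi\otimes[1/z]$, and $[1/z]\neq0$ in $H^1(\oo)$.

Let $0\neq F\neq E$ be saturated of fibre degree zero. If $F\subset\pi^*W$,
then $F$ is pulled back from a subbundle of $W$, and $c_1(F)\cdot\sigma<0$.
Otherwise $F\cap\pi^*W=\pi^*W'$ for a subbundle $W'$, and the extension splits
modulo $W'$ on the generic fibre. So $M\subset W'$. As $E/\pi^*M$ agrees with
$\pi^*(V/M)$ in codimension one, $E/F$ agrees in codimension one with the
pull-back of a quotient of $V/M$. Again $c_1(F)\cdot\sigma<0$.
\end{proof}

\begin{lem} \label{triv}
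If $a=r$, $k\geq2\gamma(r)$ and all $m_i\geq2$, then $C$ is realised.
\end{lem}

\begin{proof}
Let $V$ be $\oo^{\oplus r}$ if $g=0$, and a sum of distinct line bundles of
degree zero if $g\geq1$. We modify $\pi^*V$ along each fibre $f_i$ over $b_i$.
Trivialise $\LL$ near $b_i$ and put $p=\lfloor m_i/2\rfloor$. Let $u$ be a
rational function whose restriction to $f_i$ has exactly two simple poles, one
on $\sigma$ and one at another smooth point. If $m_i$ is even we use
$n=x\lambda^{-p}\,v\otimes w$. If $m_i$ is odd we use either
$$ n=(x\lambda^{-p}v+u\lambda^{-1}v')\otimes w\qquad\text{or}\qquad
   n=v\otimes(x\lambda^{-p}w+u\lambda^{-1}w'),$$
dividing the odd fibres as evenly as possible between these two kinds. Here
$v,v'$ and $w,w'$ are local sections of $V$ and $V^*$, non-zero at $b_i$, and
in each formula the covectors annihilate the vectors. Call the result $E$. A
modification of the second kind is dual to one of the first kind, so we do
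the local computations only for even fibres and for the first kind.

Near $f_i$, the bundle $E$ is an extension of an ideal $I_Z$ by $\pi^*\ker w$.
At the point $\sigma\cap f_i$ the ideal is $(z^2,\lambda^p)$. For odd $m_i$,
the scheme $Z$ also contains the second pole of $u$ as a reduced point. So $Z$
has length $m_i$. Dualising does not change this local contribution to $c_2$.
Hence the spectral curve of $E$ is $C$.

As $E$ is trivial on the generic fibre, a saturated subsheaf $0\neq F\neq E$
of fibre degree zero corresponds to a subbundle $V'\subset V$. We have
$c_1(F)\cdot\sigma=\deg V'-\sum\delta_i$. Here $\delta_i$ is the order of the
pole along $f_i$ of the image under $1-n$ of a local generator $\Omega$ of
$\det V'$. That image is
$$\Omega-x\lambda^{-p}\,v\wedge\iota_w\Omega
        -u\lambda^{-1}\,v'\wedge\iota_w\Omega,$$
with the last term omitted for even $m_i$. The functions $1,x,u$ are linearly
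independent on $f_i$. So $\delta_i\geq0$, with equality only if
\begin{equation} \label{jets}
v\wedge\iota_w\Omega\equiv0\pmod{\lambda^p},\qquad
v'\wedge\iota_w\Omega\equiv0\pmod\lambda .
\end{equation}
Since $V$ is semistable, it remains to exclude the case where $\deg V'=0$ and
all $\delta_i=0$.

If $g\geq1$, such a $V'$ is a partial sum of the summands. Then (\ref{jets})
fails once all coordinates of $v$ and $w$ are non-zero at $b_i$.

If $g=0$, then $V'$ is a constant subspace of $\cpx^r$. Write
$v=\sum v_l\lambda^l$, and similarly for $w,v',w'$. The {\em vectors} of $f_i$
are $v_0,\dots,v_{p-1}$, together with $v'_0$ for the first kind. Its
{\em covectors} are $w_0,\dots,w_{p-1}$, together with $w'_0$ for the second
kind. In total there are at least $\lfloor k/2\rfloor\geq r$ of each. We
require that:
\begin{itemize}
\item $w_1(v_0)\neq0$ at each fibre;
\item the $w_0$ of one fibre does not annihilate the $v_0$ of another;
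\item all the vectors together span $\cpx^r$, and all the covectors span its
dual.
\end{itemize}
These are open conditions on an irreducible space of jets, and each can be
satisfied. For the last one, when $r\geq3$ either the vectors or the covectors
can be prescribed generically; when $r=2$ it follows from the other two.

Suppose that (\ref{jets}) holds, and let $q$ be the order of vanishing of
$w|_{V'}$. If $0<q<p$, then $v_0\in V'\cap\ker w_q$, which gives
$w_1(v_0)=0$ and is excluded. If $q=0$, then $V'$ contains all the vectors of
$f_i$. If $q\geq p$, then $V'$ is annihilated by all its covectors. The same
alternative holds for the second kind, by duality. By the second requirement,
the same case occurs at every fibre. By the third, $V'$ is $\cpx^r$ or $0$, a
contradiction.
\end{proof}

We can now describe the image of $\Pi$.

\begin{thm} \label{image}
Let $r,k\geq2$ and let $t>e$. A divisor $C\in\cB$ is the spectral curve of an
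irreducible $SU(r)$ instanton for the polarisation $\sigma+tf$ if and only if
one of the following holds:
\begin{enumerate}
\item $k\geq e(r-1)+2$, or $a=0$;
\item $0<a<r$ and $k\geq e(r-a)+2\gamma(a)$;
\item $a=r$ and $k\geq e+2\gamma(r-1)$;
\item $a=r$, $k\geq2\gamma(r)$, and no fibre has multiplicity one in $C$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{summary} we must decide when $C$ is realised. The four
conditions are sufficient by Lemmas \ref{big}--\ref{triv}. Conversely, suppose
that $C$ is realised and that (1) fails. Then $a\geq1$ and $e\geq1$, and Lemma
\ref{obs} applies. If $g=0$ and $e=1$, it gives $j\geq a+b$, that is,
$k\geq r+b$, so (1) holds after all. Hence $g\geq1$ or $e\geq2$. The
inequality of Lemma \ref{obs} then gives $j\geq2\gamma(a)$, and it gives
$j\geq e+2\gamma(a-1)$ if $b<a$. So (2) holds if $a<r$, (3) holds if $b<a=r$,
and (4) holds if $b=a=r$.
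\end{proof}

\begin{rem}
On a rational elliptic surface with $k=r$, the image is the complement of the
hyperplane of curves containing $\sigma$. Surjectivity need not be monotone in
the charge: for $g=0$, $e=5$ and $r=4$, the map $\Pi$ is surjective exactly
when $k=14$ or $k\geq17$.
\end{rem}


\section{The Lagrangian Fibration} \label{hyper}

Now let $X$ be a K3 surface with $k\geq2r$, or a product of elliptic curves.
(On a K3 surface there are no irreducible instantons with $k<2r$, by
Riemann-Roch.) Put $\kappa=k-er/2$. The moduli space of simple sheaves is
smooth and symplectic \cite{Mu}, and so is $\cM_\ell$, whose dimension is
$2\dim\cB$.

We recall the argument of Mumford \cite{Mum}, in the form given in
\cite[Chapter 10]{HL}. A flat family $\mathcal{G}$ of sheaves on $X$ over a
smooth variety $U$ defines a two-form on $U$. It is obtained by letting
$\ch_2(\mathcal{G})$ act as a correspondence on the two-form of $X$. For
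simple sheaves it is, up to a constant, the pull-back of the symplectic form.
It is additive in exact sequences. It vanishes if $\mathcal{G}$ is supported
on $U\times C$ for a fixed curve $C$, because $\ch_2(\mathcal{G})$ is then
represented by a cycle lying over $C$. Finally, $\Phi$ preserves Yoneda
products and hence isotropy, as observed in \cite{JM}. So any family of simple
bundles with a fixed spectral curve is isotropic.

This lets us treat polarisations which Proposition \ref{other} does not reach.
For an integral curve $C$, let $\delta(C)$ be the difference between its
arithmetic and geometric genus.

\begin{prop} \label{mild}
Let $\ell$ be any polarisation, and let $C\in\cB$ be integral with
$\delta(C)\leq\kappa$. Then a general line bundle on $C$ with $\chi=0$ is the
spectral sheaf of an $\ell$-stable bundle.
\end{prop}

\begin{proof}
These line bundles form an irreducible variety $\Lambda$ of dimension
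$r\kappa+1$. The transform embeds it as a Lagrangian subvariety in the moduli
space of simple sheaves. Stability is open, so suppose that no $E\in\Lambda$
is $\ell$-stable.

Fix $E\in\Lambda$. Its saturated subsheaves of non-negative degree form a
bounded family. So by (\ref{neg}), $E$ is strictly semistable for some
$\ell'=\ell+sf$ with $s\geq0$. Among the proper non-zero saturated subsheaves
of $\ell'$-degree zero, choose $F$ with the largest fibre degree $-d<0$. Let
$Q=E/F$. If $F$ had a non-zero endomorphism which is not injective, its kernel
and image would both have $\ell'$-degree zero. Their fibre degrees would each
be at most $-d$ and would add up to $-d$, which is impossible. So $F$ is
simple. The same argument with the image and the cokernel shows that $Q$ is
simple.

Write the Mukai vectors of $F$ and $Q$ as $(r_1,\xi,-a_1)$ and
$(r_2,-\xi,-a_2)$, so that $a_1+a_2=\kappa$. The Hodge index theorem gives
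$\xi^2\leq-2$. Simplicity gives $\xi^2+2r_ia_i\geq-2$, so $a_i\geq0$.
Therefore
\begin{equation} \label{ext}
\dim\Ext^1(Q,F)-\dim\Hom(F,Q)\geq-\chi(Q,F)
=-\xi^2+r_1a_2+r_2a_1\geq\kappa+2 .
\end{equation}

The relative Quot scheme has countably many components. So there is a smooth
affine variety $U$ dominating $\Lambda$, with a flat family of sequences
$0\to F_u\to E_u\to Q_u\to0$ in which $F_u$ and $Q_u$ are simple and satisfy
(\ref{ext}). After shrinking $U$, the spaces $\Ext^1(Q_u,F_u)$ form a vector
bundle $R\to U$ with a universal extension. By additivity, the two-form of
this extension is pulled back from the two-form of the family $E_u$, which is
zero. So the simple extensions in $R$ sweep out an irreducible isotropic set
containing a dense subset of $\Lambda$. Since $\Lambda$ is Lagrangian, a
general point of $R$ maps to $\Lambda$.

For general $u$ we thus have a rational map
$\Ext^1(Q_u,F_u)\dashrightarrow\Lambda$. Up to scalars, the classes mapping to
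a given $E$ come from points of the Quot scheme of $E$ with tangent space
$\Hom(F_u,Q_u)$. By (\ref{ext}), the image has dimension at least $\kappa+1$.
But its projection to the Picard variety of the normalisation of $C$ is
constant, so its dimension is at most $\delta(C)$. This is a contradiction.
\end{proof}

Our conclusions for these surfaces are as follows.

\begin{thm} \label{lag}
Let $X$ be an elliptic K3 surface with a section and irreducible fibres, with
$k\geq2r$, or a product of elliptic curves, with $k\geq2$. For every
polarisation $\ell$:
\begin{enumerate}
\item $\cM^\circ_\ell$ is non-empty and dense in the moduli space $\cM_\ell$
of instantons;
\item $\Pi:\cM^\circ_\ell\to\cB$ is flat, and every component of every fibre
is Lagrangian;
\item the image of $\Pi$ contains every integral curve with
$\delta(C)\leq\kappa$.
\end{enumerate}
If $\ell$ lies in the span of $\sigma$ and $f$, then $\Pi$ is surjective, and
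each of its fibres is a dense open subset of the corresponding fibre for a
suitable polarisation. This applies to every $\ell$ when $X$ has Picard number
two.
\end{thm}

\begin{proof}
Part (3) is Proposition \ref{mild}. A general member of $\cB$ is smooth and
connected, so $\cM^\circ_\ell$ is non-empty. The $\mu_\ell$-stable bundles
form an open subset of the Gieseker moduli space for a nearby generic
polarisation. That space is irreducible, because the Mukai vector has positive
square $2r\kappa$ \cite{Y1,KLS}. Generic semistability is invariant under
twisting by $\Pic^0(X)$, so density persists when we fix the determinant. This
proves (1).

The fibres of $\Pi$ are isotropic, and each of their components has dimension
at least $\dim\cM_\ell-\dim\cB=\frac12\dim\cM_\ell$. So they are Lagrangian. An
equidimensional morphism of smooth varieties is flat, which proves (2).

The last statement follows from Theorems \ref{summary} and \ref{image}, since
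$e(r-1)+2$ equals $2r$ for $e=2$ and equals $2$ for $e=0$.
\end{proof}


\end{document}
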